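\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{On the Medvedev--Scanlon Conjecture for Automorphisms of Projective Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

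\begin{abstract}
The Medvedev--Scanlon conjecture predicts that, over an algebraically closed field of characteristic $0$, a dominant rational self-map without non-constant invariant rational functions has a Zariski dense orbit. Bell, Ghioca, Reichstein and Satriano studied it for minimal threefolds. We prove it for every automorphism of a projective fourfold whose dynamical degrees $\lambda_1,\lambda_2,\lambda_3$ are not all equal. The case $\lambda_1\neq\lambda_3$ follows from work of Matsuzawa and Xie on the growth of heights. The new case is $\lambda_1=\lambda_3<\lambda_2$, which we treat by studying invariant surfaces $p$-adically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible variety over an algebraically closed field $F$ of characteristic $0$, and let $\phi$ be a dominant rational self-map of $X$. The orbit of a point $x$ is the set $\{\phi^n(x):n\geq0\}$, provided that all of these points are defined. One says that $\phi$ \emph{preserves a rational fibration} if $f\circ\phi=f$ for some non-constant $f\in F(X)$. Such a function prevents every orbit from being dense, and it is expected to be the only obstruction.

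\begin{conjecture}[{\cite[7.14]{MS}}]\label{conj:MS}
Either $\phi$ preserves a rational fibration, or some point of $X(F)$ has a Zariski dense orbit.
\end{conjecture}

For uncountable $F$ this is a theorem of Amerik and Campana \cite{AC}. To describe what is known over countable fields such as $\Qbar$, recall that when $X$ is projective of dimension $d$, with an ample divisor $H$, the \emph{dynamical degrees} of $\phi$ are
\[
\lambda_i=\lambda_i(\phi)=\lim_{n\to\infty}\big((\phi^n)^*H^i\cdot H^{d-i}\big)^{1/n},\qquad 0\leq i\leq d.
\]
They are birational invariants and form a log-concave sequence. The results closest to ours are the following.

\smallskip
(1) The conjecture holds for abelian varieties, by Ghioca and Scanlon \cite{GS}, and for birational maps and endomorphisms of smooth projective surfaces, by Xie \cite{Xie}.

\smallskip
(2) Amerik, Bogomolov and Rovinsky \cite{ABR} proved it when $\phi$ has a fixed point with multiplicatively independent multipliers.

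\smallskip
(3) Bell, Ghioca, Reichstein and Satriano \cite{BGRS} proved it for birational maps in positive Kodaira dimension and reduced the case of smooth minimal threefolds to that of Calabi--Yau threefolds. They treated automorphisms of the latter under hypotheses on the second Chern class.

\smallskip
(4) Matsuzawa and Wang \cite{MW} proved it over $\Qbar$ for birational maps of threefolds with $\lambda_1\neq\lambda_2$. Matsuzawa and Xie \cite[Theorem 1.6]{MX} then proved it over $\Qbar$ for birational maps with $\lambda_1>\lambda_3$, in any dimension. This includes all birational maps of threefolds with $\lambda_1>1$.

\smallskip
Our main result concerns dimension $4$. It needs no hypothesis on the Kodaira dimension, on Chern classes or on singularities, and no conjecture from the minimal model program.

\begin{theorem}\label{thm:fourfolds}
Let $\phi$ be an automorphism of a projective fourfold over an algebraically closed field of characteristic $0$. If $\lambda_1(\phi)$, $\lambda_2(\phi)$ and $\lambda_3(\phi)$ are not all equal, then Conjecture~\ref{conj:MS} holds for $\phi$.
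\end{theorem}

When $\lambda_1\neq\lambda_3$, the argument of Matsuzawa and Xie applies to $\phi$ or to $\phi^{-1}$: it produces an orbit whose heights grow too fast for it to lie on a surface. When $\lambda_1=\lambda_3$, that argument is not available. For instance, if $g$ is an automorphism of a surface $S$ with $\lambda_1(g)>1$, then the graphs of the iterates of $g$ form a Zariski dense collection of $(g\times g)$-invariant surfaces, and each has the same first dynamical degree as $S\times S$.

We deal with invariant surfaces in every ambient dimension. Call $\phi$ \emph{$s$-hyperbolic} if $\lambda_s>\lambda_i$ for all $i\neq s$.

\begin{theorem}\label{thm:dim3}
Let $\phi$ be an $s$-hyperbolic automorphism of a $d$-dimensional projective variety $X$ over $\Qbar$, where $2\leq s\leq d-2$. Then the points of $X(\Qbar)$ whose orbit closure has dimension at least $3$ are Zariski dense in $X$.
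\end{theorem}

Here is the plan of the proof. Invariant surfaces can have arbitrarily large degree in $X$, but their intrinsic geometry is bounded (Section~\ref{sec:surfaces}). We deduce that, in a suitable $p$-adic residue disc, their branches are images of a bidisc under maps of bounded multiplicity (Section~\ref{sec:reduction}). If these branches came arbitrarily close to every point near a saddle periodic point, their limits would meet along too many periodic formal curves (Section~\ref{sec:local}). The $p$-adic study of a periodic point goes back to \cite{ABR}; in contrast with that paper, we allow all multiplicative relations between the multipliers.

\begin{remark}
We do not settle the case $\lambda_1=\lambda_2=\lambda_3$, and we do not treat birational maps that are not regular. In the first situation periodic curves may be Zariski dense. In the second, the proof of Proposition~\ref{prop:discs} breaks down.
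\end{remark}

The conditional result \cite[Corollary 1.9]{BGRS} is about threefolds of large Picard number. For fourfolds of small Picard number, no hypothesis on the automorphism is needed.

\begin{corollary}\label{cor:rank2}
Conjecture~\ref{conj:MS} holds for all automorphisms of projective fourfolds of Picard number at most $2$.
\end{corollary}

\section{Cohomologically hyperbolic automorphisms}\label{sec:hyp}

In this section $X$ is smooth and projective of dimension $d$ over $\Qbar\subset\CC$, and $\phi$ is an automorphism. We put $H_n=(\phi^n)^*H$ for $n\in\ZZ$. The closure $Z$ of an orbit satisfies $\phi(Z)=Z$, and its components are permuted cyclically. In particular $\phi$ and $\phi^{-1}$ have the same orbit closures. The first lemma is well known; compare \cite{MX}.

\begin{lemma}\label{lem:sub}
If $V$ is an irreducible invariant subvariety of codimension $c$, then $\lambda_j(\phi|_V)\leq\min(\lambda_j,\lambda_{j+c})$.
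\end{lemma}

\begin{proof}
For some $a$, the variety $V$ is a component of a complete intersection of $c$ members of $|aH|$. By invariance, the same is true with $|aH_n|$. Hence $H_n^j\cdot H^{d-c-j}\cdot V$ is at most $a^cH_n^j\cdot H^{d-j}$, and at most $a^cH_n^{j+c}\cdot H^{d-c-j}$.
\end{proof}

A \emph{saddle of index $s$} is a periodic point at which the differential of the return map has $s$ eigenvalues of modulus $>1$ and $d-s$ eigenvalues of modulus $<1$. A saddle is an isolated fixed point of an iterate. It is therefore algebraic, and there are finitely many of each period.

\begin{lemma}\label{lem:saddles}
If $\phi$ is $s$-hyperbolic, then the saddles of index $s$ are Zariski dense.
\end{lemma}

\begin{proof}
Put $\lambda'=\max_{i\neq s}\lambda_i$. The topological entropy of $\phi$ on $X(\CC)$ is $\log\lambda_s$ \cite{Gromov,Yomdin}, so there is an ergodic measure $\mu$ of entropy $h>\log\lambda'$. By De Th\'elin \cite{DT}, such a measure has $s$ positive and $d-s$ negative Lyapunov exponents. By Katok's closing lemma \cite{Katok}, its support lies in the closure of the set of saddles of index $s$.

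It remains to see that $\mu$ gives no mass to proper subvarieties. Otherwise, choose an irreducible $V\neq X$ of least dimension with $\mu(V)>0$. Distinct translates of $V$ meet in null sets, so $\phi^n(V)=V$ for some $n\geq1$. The normalized restriction of $\mu$ to $V$ has entropy $nh$ for $\phi^n$ and lifts to an equivariant resolution of $V$. Gromov's bound \cite{Gromov} and Lemma~\ref{lem:sub} now give $h\leq\log\lambda'$, a contradiction.
\end{proof}

The next lemma is a simple form of Xie's recursive inequalities \cite{XieRec}.

\begin{lemma}\label{lem:big}
If $\phi$ is $s$-hyperbolic, then $H_n+H_{-n}-2H$ is big for large $n$.
\end{lemma}

\begin{proof}
Put $N_n=H_n+H_{-n}$. Then $N_n^d\geq H_n^s\cdot H_{-n}^{d-s}=\lambda_s^{2n+o(n)}$. The norm of the cohomology class of an effective cycle is bounded by a constant times its degree. Hence
\[
H_n^a\cdot H_{-n}^{d-1-a}\cdot H\leq(\lambda_a\lambda_{a+1})^ne^{o(n)}.
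\]
Since $\lambda_a\lambda_{a+1}<\lambda_s^2$, we get $N_n^d>dN_n^{d-1}\cdot 2H$ for large $n$. Siu's criterion \cite[Theorem 2.2.15]{Laz} says that $N_n-2H$ is then big.
\end{proof}

Assume now that $\phi$ is $s$-hyperbolic and that
\begin{equation}\label{eq:roots}
\text{no root of unity other than $1$ is an eigenvalue of $\phi^*$ on $N^1(X)$.}
\end{equation}
This can be arranged by passing to an iterate. Write a multiple of the divisor in Lemma~\ref{lem:big} as $A+E$, with $A$ ample and $E$ effective. Let $K$ be a number field over which all these data are defined.

For a prime $p$, fix an embedding $\Qbar\subset\CC_p$. Let $k=\overline{\mathbb F}_p$, let $W\subset\CC_p$ be its ring of Witt vectors, and let $K_0=W[1/p]$. We call $p$ \emph{good} if $p\geq3$, $K\subset K_0$, and $(X,\phi)$ extends to a smooth projective scheme with an automorphism over $K\cap W$, on which $H$ and $A$ are relatively ample. All large primes are good. We write $\cX$ for the resulting $W$-scheme, and keep the letter $E$ for the closure of $E$ in it.

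\begin{lemma}\label{lem:null}
Let $p$ be good and let $X_0$ be a geometric fiber of $\cX$.

\smallskip
(a) Every periodic curve of $X_0$ lies in $E$.

\smallskip
(b) Let $g$ be an automorphism of a smooth projective surface $Y$, and let $Y\to X_0$ be a generically finite morphism that intertwines $g$ with an iterate of $\phi$. If the image is not contained in $E$, then $\lambda_1(g)>1$.
\end{lemma}

\begin{proof}
Let $V\subset N^1(X)_\QQ$ be the span of the $H_j$. Then $A+E\in(\phi^*-1)V$. By \eqref{eq:roots}, this space equals $((\phi^n)^*-1)V$ for every $n\geq1$. Thus $A+E\equiv(\phi^n)^*D_n-D_n$ with $D_n\in V$, and this numerical equivalence specializes to $X_0$. So $A+E$ has degree $0$ on every periodic curve, which gives (a).

In (b), if $\lambda_1(g)=1$, then the Perron--Frobenius theorem for cones gives a non-zero invariant nef class on $Y$. It is orthogonal to the pullback of $A+E$, which is big. This contradicts the Hodge index theorem.
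\end{proof}

\section{Surface automorphisms with a given dynamical degree}\label{sec:surfaces}

Let $g$ be an automorphism of a smooth projective surface $S$ over an algebraically closed field of any characteristic, with $\lambda=\lambda_1(g)>1$. \emph{In this section, ``bounded'' means bounded in terms of $\lambda$ alone, and $C$ denotes such a bound.}

We recall some standard consequences of the Hodge index theorem; see \cite{BC}. The numbers $\lambda^{\pm1}$ are Galois conjugate, and they are simple eigenvalues of $g^*$ on $N^1(S)_\RR$. Their eigenvectors $\theta^\pm$ are nef and isotropic, and the orthogonal complement of $\theta^+$ and $\theta^-$ is negative definite. We call $L=\theta^++\theta^-$ an \emph{axis class} if $L^2=1$. For any axis class,
\[
\|v\|^2=2(v\cdot L)^2-v^2
\]
defines a Euclidean norm with $|v\cdot v'|\leq\|v\|\|v'\|$ and $\|g^*v\|\leq\lambda\|v\|$. Also $K_S\cdot L=0$.

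An irreducible curve is periodic exactly when it has $L$-degree $0$. There are finitely many such curves, and their intersection matrix is negative definite. By Galois conjugation, every other irreducible curve has positive intersection with both $\theta^+$ and $\theta^-$. We call $(S,g)$ \emph{minimal} if it has no periodic $(-1)$-curve. The periodic $(-1)$-curves are disjoint. Contracting all of them, repeatedly, leads canonically to a minimal pair, to which $L$ descends.

\begin{proposition}\label{prop:rank}
If $(S,g)$ is minimal, then $b_2(S)$ is bounded.
\end{proposition}

\begin{proof}
Since $\lambda>1$, the map $g$ has infinite order and permutes the fibers of no fibration. So $S$ is rational or has Kodaira dimension $0$. In the second case $S$ has finitely many $(-1)$-curves, hence none, and $b_2(S)\leq22$.

Let $S$ be rational. By Blanc and Cantat \cite[Theorem C]{BC}, $g$ is conjugate to a birational map of $\PP^2$ of degree at most $\cosh(18+345\log\lambda)$. As in their work on the dynamical spectrum, we follow the orbits of the base points. Consider the Picard--Manin lattice $\ZZ e_0\oplus\bigoplus_q\ZZ e_q$, where $e_0$ is the class of a line and $q$ runs over all proper and infinitely near points of $\PP^2$. Let $P$ and $Q$ be the sets of base points of $g^{-1}$ and $g$. Then $g^*$ restricts to an isometry
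\[
V_P=\ZZ e_0\oplus\bigoplus_{q\in P}\ZZ e_q\ \longrightarrow\ V_Q=\ZZ e_0\oplus\bigoplus_{q\in Q}\ZZ e_q,
\]
and the degree bound leaves finitely many possibilities for its matrix. For $q\notin P$ we have $g^*e_q=e_{h(q)}$, where $h$ is a bijection from the complement of $P$ to the complement of $Q$.

Rescale so that $\theta^\pm=e_0-\sum a^\pm(q)e_q$. The functions $a^\pm$ are non-negative and, being Galois conjugate, have the same finite support $\Pi$. For $q\notin P$ we have $a^\pm(h(q))=\lambda^{\mp1}a^\pm(q)$. Hence $\Pi$ is a disjoint union of chains $q_i,h(q_i),\dots,h^{n_i}(q_i)$, each starting in $Q$ and ending in $P$. The matrix, together with the list of starting points and end points, will be called the type of $g$. There are finitely many types.

Take a second automorphism of the same type and with the same $\lambda$, and mark its data with primes. Pair the projections of $\theta^+$ and $\theta'^-$, first in $V_P$ and then in $V_Q$. The results agree, because the isometry multiplies these vectors by $\lambda$ and $\lambda^{-1}$. This says that
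\[
\sum_i a^+(q_i)\,a'^-(q_i')\,\big(\lambda^{n_i'-n_i}-1\big)=0.
\]
So if $n_i'\geq n_i$ for all $i$, then $n'_i=n_i$ for all $i$. By Dickson's lemma, each type admits only finitely many tuples $(n_i)$. Thus $\#\Pi$ is bounded.

As $\theta^+$ is nef, $\Pi$ contains every point lying below one of its points. Let $S'$ be the blow-up of $\PP^2$ in $\Pi$; the class $L$ is defined on $S'$. We claim that $S'\dashrightarrow S$ is a morphism, which will finish the proof. If not, the last exceptional curve in its minimal resolution maps onto a curve $\Gamma\subset S$ with $L\cdot\Gamma=0$ and $K_S\cdot\Gamma<0$. Then $\Gamma$ is a periodic $(-1)$-curve, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $(S,g)$ be minimal and let $L$ be an axis class.

\smallskip
(a) Every non-periodic irreducible curve $\Gamma$ satisfies $\|\Gamma\|\leq C\,(L\cdot\Gamma)$ and $L\cdot\Gamma\geq1/C$.

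\smallskip
(b) If a periodic orbit lies in a union $\Sigma$ of non-periodic curves with $L\cdot\Sigma\leq c$, then its length is bounded in terms of $\lambda$ and $c$.
\end{lemma}

\begin{proof}
(a) Write $\Gamma=a\theta^++b\theta^-+v$, with $a,b>0$ and $v$ orthogonal to $\theta^\pm$. Thus $a+b=2L\cdot\Gamma$. The Picard number $\rho$ is bounded. By the pigeonhole principle there is a bounded $j\geq1$ such that all eigenvalues of $(g^j)^*$ on the complement of $\theta^\pm$ have real part at least $1/2$. Since $\Gamma$ is not periodic,
\[
0\leq\Gamma\cdot(g^j)^*\Gamma\leq ab\lambda^j-\tfrac12\|v\|^2.
\]
This gives the first inequality. The integers $\Gamma\cdot(g^i)^*\Gamma$ are unbounded and satisfy a linear recurrence of order $\rho$. So one of them with $0\leq i<\rho$ is non-zero. Hence $1\leq\lambda^\rho\|\Gamma\|^2$, which gives the second inequality.

(b) By (a), $\Sigma$ has $r\leq Cc$ components. As none of them is periodic, $\Sigma$ and $g^{-j}(\Sigma)$ have no common component for some $1\leq j\leq r^2+1$. Both curves contain the orbit. Its length is therefore at most $\Sigma\cdot(g^j)^*\Sigma\leq\lambda^j(Cc)^2$.
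\end{proof}

\begin{lemma}\label{lem:pencil}
Let $(S,g)$ be minimal and defined over a number field $K'$ with $S(K')\neq\emptyset$. For every axis class $L$, there is a non-constant $u\in K'(S)$ whose polar divisor has bounded $L$-degree.
\end{lemma}

\begin{proof}
Let $\chi$ be the minimal polynomial of $\lambda$. The characteristic polynomial of $g^*$ on the unimodular lattice $H^2(S(\CC),\ZZ)/\mathrm{torsion}$ is $\chi\Psi$, where $\Psi$ is a product of cyclotomic polynomials. By Proposition~\ref{prop:rank}, the resultant $R$ of $\chi$ and $\Psi$ is bounded. The primitive sublattice $\Lambda=\ker\chi(g^*)$ consists of divisor classes. Its orthogonal complement is $\ker\Psi(g^*)$, so $R$ kills its discriminant group. Hence $\Lambda$ has bounded covolume for $\|\cdot\|$.

By Minkowski's theorem, $\Lambda$ contains a vector $v\neq0$ of bounded norm. Since $\chi$ is irreducible, the vectors $(g^i)^*v$ with $0\leq i<\deg\chi$ span $\Lambda_\RR$. So $\Lambda$ has bounded covering radius. Approximating a large but bounded multiple of $L$, we find $M\in\Lambda$ with $M^2>0$ and $0<M\cdot L\leq C$. We have $K_S\cdot M=0$ and $\chi(\cO_S)\geq0$. By Riemann--Roch, every line bundle of class $2M$ has at least two independent sections.

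It remains to find such a bundle over $K'$. The Galois action on $N^1(S)$ factors through a finite group, commutes with $g^*$ and preserves the nef cone. It therefore fixes $\theta^+$, and hence all of $\Lambda$. The surface $S$ is rational, K3, Enriques or abelian. Let $\mathcal M$ be a line bundle of class $M$. In the first three cases, $\mathcal M^{\otimes2}$ depends only on $M$. In the last case, with a rational point as origin, $\mathcal M\otimes[-1]^*\mathcal M$ depends only on $M$. These bundles are Galois invariant, and they descend because $S(K')\neq\emptyset$.
\end{proof}

\section{Invariant surfaces modulo $p$}\label{sec:reduction}

We return to the setting of Lemma~\ref{lem:null}. Let $p$ be good, and let $x_0\in\cX(W)$ be an algebraic periodic point with reduction $\bar x_0$. Choose functions $z=(z_1,\dots,z_d)$, defined over $K(x_0)$ and vanishing at $x_0$, with $\widehat\cO_{\cX,\bar x_0}=W[[z]]$. The points of $\cX(W)$ that reduce to $\bar x_0$ are then identified with $(pW)^d$. Bars denote reduction modulo the maximal ideal of the coefficient ring, and $|\cdot|$ is the $p$-adic sup norm.

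The residue field of $K(x_0)$ is finite. So some iterate $\phi^N$ fixes $x_0$ and is given by power series
\begin{equation}\label{eq:Phi}
\Phi(z)\equiv z \pmod{p^2(z)+(z)^3}.
\end{equation}
We need the $p$-adic interpolation of iterates of \cite{BGT,Poonen}, on a time disc of radius $p$.

\begin{lemma}\label{lem:flow}
For every $x\in\CC_p^d$ with $|x|\leq|p|$, the map $n\mapsto\Phi^n(x)$ extends to an analytic map from $\{\sigma\in\CC_p:|\sigma|\leq p\}$ to the polydisc $\{|z|\leq|p|\}$. In particular, the Zariski closure of the $\phi^N$-orbit of $x$ is irreducible.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, the operator $\Phi^*-1$ has norm at most $p^{-2}$ on $W\langle z/p\rangle$. For $|\sigma|\leq p$ we have $|\binom\sigma j|\leq p^{3j/2}$. So $\sum_j\binom\sigma j(\Phi^*-1)^j(z/p)$ converges and is bounded by $1$. The last assertion holds because a non-zero analytic function on a closed disc has finitely many zeros.
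\end{proof}

Let $t=(t_1,t_2)$. An \emph{$\ell$-disc} for $\Phi$ consists of a $W$-automorphism $G$ of $W[[t]]$ and a $d$-tuple $\nu$ of elements of the maximal ideal of $W[[t]]$, such that
\[
\nu\circ G=\Phi\circ\nu\qquad\text{and}\qquad\dim_k k[[t]]/(\bar\nu)\leq\ell.
\]
Its \emph{center} is $\nu(0)\in(pW)^d$.

\begin{proposition}\label{prop:discs}
There are constants $m_1,p_1\geq1$, depending only on $(X,\phi)$, with the following property. Suppose that $p>p_1$, that $\bar x_0\notin E$, and that the period of $\bar x_0$ exceeds $m_1$. Then there is an integer $\ell$ such that every algebraic point $x\in(pW)^d$ whose $\phi$-orbit closure is an irreducible surface is the center of an $\ell$-disc.
\end{proposition}

\begin{proof}
Let $Z$ be the orbit closure. We write $g$ for the automorphism induced by $\phi$ on $Z$ and on its various models. The point $x$ is smooth on $Z$, since the singular locus is invariant. Let $\widetilde Z$ be the minimal resolution of the normalization of $Z$.

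By Lemma~\ref{lem:null}(b), $\lambda=\lambda_1(g)>1$. On $\widetilde Z$ the classes $\lambda^{-n}H_n$ converge to an eigenvector, so $\lambda$ is an eigenvalue of $\phi^*$ on $N^1(X)$. Thus $\lambda$ lies in a finite set, and the bounds of Section~\ref{sec:surfaces} depend only on $(X,\phi)$. Let $(S,g)$ be the minimal pair obtained from $\widetilde Z$. It is defined over $K(x)\subset K_0$ and has a rational point. Put $N_n=H_n+H_{-n}$. On $\widetilde Z$ we have $\lambda^{-n}N_n\to\delta L$, where $\delta>0$ and $L$ is an axis class.

By Epp's theorem \cite{Epp}, there is a finite extension $\cO$ of $W$ such that the normalization $\cZ$ of the closure of $Z$ in $\cX_\cO$ has reduced special fiber. Further finite base changes of $\cZ$ remain normal. The map $\cZ\to\cX_\cO$ is finite, and $g$ acts on $\cZ$. Let $\bar y\in\cZ(k)$ be the reduction of $x$. Its period is a multiple of that of $\bar x_0$. By Lemma~\ref{lem:null}(a), no periodic curve of the special fiber meets the orbit of $\bar y$.

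\smallskip
{\bf Step 1: the special fiber.} Let $T$ be a component of the special fiber through $\bar y$, and let $\widetilde T$ be the minimal resolution of its normalization. An iterate of $g$ acts on $\widetilde T$, with dynamical degree $>1$ by Lemma~\ref{lem:null}(b). Let $\Delta$ be the union of the periodic curves of $\widetilde T$. The locus $T^\circ\subset T$ where $\cZ$ is smooth over $\cO$ is dense and periodic. So its complement in $\widetilde T$ lies in $\Delta$, up to finitely many points.

Since $\Delta$ is negative definite, there is an effective $\QQ$-divisor $\Delta_n$, supported on $\Delta$, such that $N_n+\Delta_n$ is nef and orthogonal to each component of $\Delta$. The $\Delta_n$ are bounded as $n$ varies, because the degrees of $N_n$ on periodic curves are.

The sections of $jN_n$ on the generic fiber that have no pole along $T$ form an $\cO$-lattice. Its reduction injects into $H^0(T^\circ,jN_n)$. By negative definiteness, the polar divisor on $\widetilde T$ of any element of this space is at most $j\Delta_n$. Letting $j\to\infty$, we obtain
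\[
\sum_{T'}N_n^2\cdot T'=N_n^2\cdot Z\leq(N_n+\Delta_n)^2=N_n^2\cdot T+O(1)\qquad(n\to\infty),
\]
where $T'$ runs over all components of the special fiber.

It follows that each $T'\neq T$ has dynamical degree $1$, and hence maps into $E$. So $g(T)=T$, and $T$ is the only component that meets the orbit of $\bar y$. It also follows that $\lambda_1(g|_T)=\lambda$, and that $\lambda^{-n}N_n\to\delta\bar L$ on $\widetilde T$, with the same $\delta$ and an axis class $\bar L$. Degrees with respect to $N_n$ are preserved by specialization. Therefore, for every curve $\Gamma$ in the generic fiber of $\cZ$, the non-periodic curves of $T$ in the closure of $\Gamma$ have total $\bar L$-degree at most $L\cdot\Gamma$.

\smallskip
{\bf Step 2: avoiding curves.} We claim that, if $m_1$ is large in terms of $c$, then the closure of a curve $\Gamma$ with $L\cdot\Gamma\leq c$ misses some point of the orbit of $\bar y$.

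The ring $\widehat\cO_{\cZ,\bar y}$ is a complete normal domain of dimension $3$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the punctured spectrum of its special fiber is connected. It is also regular, since no periodic curve passes through $\bar y$. Thus $T$ is unibranch at $\bar y$.

The preimage of $\bar y$ in $\widetilde T$ is therefore either a point outside $\Delta$, or a connected component of $\Delta$ that contains no $(-1)$-curve. In either case it is unaffected by passing to the minimal pair. In the second case the period of $\bar y$ is bounded, by Proposition~\ref{prop:rank}, and we take $m_1$ above this bound. In the first case the claim follows from Step 1 and Lemma~\ref{lem:curves}(b).

\smallskip
{\bf Step 3: coordinates at $\bar y$.} Let $u_0\in K_0(S)$ be given by Lemma~\ref{lem:pencil}. By Abhyankar's inequality, some rational function of $u_0$ restricts to a non-constant function on $T$. Enlarge $\cO$, split this function into linear factors, and scale each factor to have order $0$ along $T$. One factor, say $u=(u_0-a)/b$, has non-constant restriction $\bar u$ to $T$.

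We may take $a$ and $b$ in $K_0$. Indeed, by Step 2, $u$ is regular at some $g^i(\bar y)$, so we may replace $a$ by $u_0(g^i(x))$. By Step 2 again, the new $u$ is a unit at some $g^j(\bar y)$, so we may replace $b$ by $u_0(g^j(x))-a$.

The functions $\bar u$ and $\bar u\circ g$ are algebraically independent. Otherwise $g|_T$ would permute the fibers of a rational map to a curve, and would have dynamical degree $1$. Consider
\[
\psi=(u,u\circ g)\colon\cZ\dashrightarrow\mathbb A^2_\cO.
\]
Its degree is the intersection number on $S$ of two nef classes of bounded $L$-degree, so it is bounded. Let $p_1$ be such a bound. Since $\deg(\psi|_T)\leq\deg\psi<p$, the map $\psi$ is \'etale at the generic point of $T$.

The divisor of $du\wedge d(u\circ g)$ on $S$ has $L$-degree $0$, and its polar part has bounded $L$-degree. So its zero part also has bounded $L$-degree. By Step 2, there is a point $g^i(\bar y)$ at which $\psi$ is a morphism and is \'etale in codimension $1$. A morphism of finite type from a normal scheme to a regular one that is \'etale in codimension $1$ is \'etale \cite[Tag 0EA4]{Stacks}. Hence $\psi$ is \'etale at $g^i(\bar y)$.

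We have used Step 2 only with bounded values of $c$, so $m_1$ is now fixed. Compose $\psi$ with $g^i$, subtract its value at $x$, and replace $L$ by $(g^i)^*L$. We obtain $t_1,t_2\in K_0(Z)$, vanishing at $x$ and with polar divisors of bounded $L$-degree, such that $\widehat\cO_{\cZ,\bar y}=\cO[[t_1,t_2]]$. Let $\nu(t)$ be the expansion of $z$.

\smallskip
{\bf Step 4: lifting the flow.} Let $t$ be a $\CC_p$-point of the open unit bidisc with $|\nu(t)|\leq|p|$, such that $\nu(t)$ is a smooth point of $Z$. An example is $t=0$. The analytic disc of Lemma~\ref{lem:flow} through $\nu(t)$ lies in $Z$ and is not contained in the singular locus. It therefore lifts to the normalization of $Z$.

The lift takes values in the residue classes of the finitely many points of $\cZ$ above $\bar x_0$. By connectedness it stays in the class of $\bar y$. Evaluating at $\sigma=1$ shows that $g^N$ fixes $\bar y$. Let $G(t)$ be the expansion of $g^N$, and put $P=G-t$. The coordinates of the lift are bounded by $1$ on $|\sigma|\leq p$, so their values at $0$ and $1$ differ by at most $|p|$. By continuity, for every $t$ in the open unit bidisc,
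\begin{equation}\label{eq:proper}
|\nu(t)|\leq|p|\quad\Longrightarrow\quad|P(t)|\leq|p|.
\end{equation}

The series $\nu$ and $G$ are Taylor expansions of functions defined over $K_0$, at a $K_0$-point, in parameters defined over $K_0$. So their coefficients lie in $K_0\cap\cO=W$. Clearly $\nu\circ G=\Phi\circ\nu$ and $\nu(0)=x$.

\smallskip
{\bf Step 5: the multiplicity.} The ideals $(\bar\nu)$ and $(\bar P)$ have finite colength in $k[[t]]$. In particular $W[[t]]/(P)$ is finite and free over $W$. Its rank counts, with multiplicity, certain isolated common zeros on $S$ of the two functions $t_j\circ g^N-t_j$, and these zeros lie on no periodic curve. The zero divisors of the two functions have $L$-degree at most $C\lambda^N$. Discard their periodic components and their common components, and apply Lemma~\ref{lem:curves}(a). We find that the colength of $(\bar P)$ is at most some integer $\ell$ that does not depend on $x$.

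Let $\bar\gamma\in(\epsilon k[[\epsilon]])^2$ be a non-zero arc, and let $e$ be the order of $\bar\nu\circ\bar\gamma$. Lift $\bar\gamma$ to $(\epsilon W[[\epsilon]])^2$ and evaluate at $\epsilon=p^{1/e}$. By \eqref{eq:proper}, the order of $\bar P\circ\bar\gamma$ is at least $e$. The valuative criterion now shows that $(\bar P)$ lies in the integral closure of $(\bar\nu)$. Comparing Hilbert--Samuel multiplicities gives
\[
\dim_kk[[t]]/(\bar\nu)\leq\operatorname{mult}(\bar\nu)\leq\operatorname{mult}(\bar P)=\dim_kk[[t]]/(\bar P)\leq\ell.\qedhere
\]
\end{proof}

\section{Invariant discs near a saddle}\label{sec:local}

This section is purely local. Let $\Phi$ be an automorphism of $W[[z_1,\dots,z_d]]$ that satisfies \eqref{eq:Phi} and the following two conditions.

\smallskip
(i) For every $n\geq1$, the ring $k[[z]]/(\bar\Phi^n-z)$ has finite length.

\smallskip
(ii) The eigenvalues $\alpha_1,\dots,\alpha_d$ of $D\Phi(0)$ are algebraic numbers lying in $W$. For some archimedean absolute value and some $2\leq s\leq d-2$, we have $|\alpha_i|_\infty>1$ for $i\leq s$ and $|\alpha_i|_\infty<1$ for $i>s$.

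\smallskip
By (i), each iterate of $\Phi$ has finitely many fixed points in the open unit polydisc.

\begin{proposition}\label{prop:local}
For every $\ell$, the centers of $\ell$-discs are not dense in $(pW)^d$.
\end{proposition}

We prepare the proof with two lemmas. Let $W'\supset W$ be a complete discrete valuation ring with uniformizer $p$ and algebraically closed residue field. A \emph{formal curve} over $W'$ is a prime ideal $\fq$ of $W'[[z]]$ with $p\notin\fq$ and $\dim W'[[z]]/\fq=2$. For the open disc itself, the way we count periodic points below is familiar from Lubin's work \cite{Lubin}.

\begin{lemma}\label{lem:formal}
There are at most $2^{\aleph_0}$ formal curves over $W'$ that are periodic under $\Phi$.
\end{lemma}

\begin{proof}
There are only countably many periodic points, and a formal curve is determined by any infinite set of points of its generic fiber. So it suffices to show that a periodic formal curve contains infinitely many periodic points.

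By \cite{Epp}, after a finite extension $\cO'$ of $W'$, with uniformizer $\pi$, the normalization $R$ of a component of the curve has reduced special fiber. Let $\Psi$ be an iterate of $\Phi$ that acts on $R$. By \eqref{eq:Phi}, $\Psi^{p^j}$ tends to the identity on the image $R_0$ of $\cO'[[z]]$, in the topology of the maximal ideal. The same holds on $R$ by the Artin--Rees lemma, since $fR\subset R_0$ for some $f\neq0$. Let $\fa_j\subset R$ be the ideal of the fixed scheme of $\Psi^{p^j}$.

Choose $q$ in the maximal ideal of $R$ that is a separating parameter on every branch of $R/\pi$. Then $R$ is finite over $\cO'[[q]]$, and unramified at the minimal primes of $\pi$. So the annihilator of the diagonal ideal of $R\otimes_{\cO'[[q]]}R$ contains an element whose image $\delta\in R$ lies in none of these primes. Lift this element to $R\widehat\otimes_{\cO'}R$ and restrict it to the graph of $\Psi^{p^j}$. This gives elements $\delta_j\to\delta$ with
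\[
\delta_j\fa_j\subset(q_j),\qquad\text{where }q_j=q\circ\Psi^{p^j}-q\to0.
\]

For large $j$, the ideal $(\pi,\delta_j)=(\pi,\delta)$ has finite colength. So does $(\pi)+\fa_j$, by (i), and hence so does $(\pi,q_j)$. The colength of the last ideal tends to infinity. Since $R$ is Cohen--Macaulay, $R/(\delta_j)$ and $R/(q_j)$ are free over $\cO'$; the rank of the first is bounded and that of the second is not. Hence the colength of $\fa_j$ in the Dedekind ring $R[1/p]$ is unbounded.

On a smooth curve in characteristic $0$, the multiplicity of a given point as an isolated fixed point of an iterate is bounded independently of the iterate. So there are infinitely many periodic points.
\end{proof}

\begin{lemma}\label{lem:fixed}
Given $\ell$, there is $\kappa\in(0,1]$ with the following property. If $(\nu,G)$ is an $\ell$-disc whose center $x$ is close enough to $0$, then $G^{\ell!}$ has a fixed point $t_0\in\CC_p^2$ with $|t_0|\leq|x|^\kappa$ and $\nu(t_0)=0$.
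\end{lemma}

\begin{proof}
For any finite set of vectors, there is a $W$-linear form $q$ with $|q(v)|=|v|$ for all $v$ in the set. We use this twice.

The module $W[[t]]/(\nu)$ has $\ell$ generators, so $f(q)\in(\nu)$ for some monic polynomial $f$ of degree $\ell$. At each point $G^j(0)$ we have $|\nu|=|x|$, so $q$ is within $|x|^{1/\ell}$ of a root of $f$. Hence two of the points $G^j(0)$, $0\leq j\leq\ell$, are within $|x|^{1/\ell}$ of each other. As $G$ is an isometry, $P=G^{\ell!}-t$ satisfies $|P(0)|\leq|x|^{1/\ell}$.

The ideal $(P)$ contains the components of $(\Phi^{\ell!}-z)\circ\nu$. By (i), $W[[t]]/(P)$ is therefore free of rank at most some $\ell'$ that depends only on $\Phi$ and $\ell$. The characteristic polynomial $f'$ of a linear form $q$ on this module satisfies $f'(q)\in(P)$, so $|f'(0)|\leq|P(0)|$. Up to sign, $f'(0)$ is the product of the values of $q$ at the zeros of $P$. So $P$ has a zero $t_0$ with $|t_0|\leq|x|^\kappa$, where $\kappa=1/(\ell\ell')$.

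Finally, $\nu(t_0)$ is a fixed point of $\Phi^{\ell!}$ of norm at most $|x|^\kappa$. It equals $0$ when $|x|$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that the centers are dense. Replace $\Phi$, and every $G$, by the $\ell!$-th iterate. For a disc with small center $x$, take $t_0$ from Lemma~\ref{lem:fixed} and put
\[
\nu'(t)=\nu(t_0+t),\qquad G'(t)=G(t_0+t)-t_0.
\]
These series have integral coefficients and no constant term, and $x=\nu'(-t_0)$. The ideal $(\nu')$ has colength at most $\ell$ in $\CC_p[[t]]$.

\smallskip
{\bf Step 1: normal coordinates.} Choose formal coordinates $w_1,\dots,w_d\in K_0[[z]]$ that are eigenvectors for the semisimple part of $\Phi^*$, with eigenvalues $\alpha_i$. Likewise, choose $\tau_1,\tau_2\in\CC_p[[t]]$ for $G'$, with eigenvalues $\beta_1,\beta_2$. By equivariance,
\begin{equation}\label{eq:resonant}
w_i\circ\nu'=\sum_{\beta_1^{e_1}\beta_2^{e_2}=\alpha_i}b_{i,e}\,\tau_1^{e_1}\tau_2^{e_2}.
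\end{equation}
By the colength bound, for each $j$ some power $\tau_j^e$ with $1\leq e\leq\ell$ occurs on the right for some $i$. So $(\beta_1,\beta_2)$ lies in a fixed finite set.

We make the choice of $\tau$ precise. If $\beta_1=\beta_2$, start from the linear forms $t_1,t_2$. Otherwise start from eigenforms of $DG'(0)$ of norm $1$; their determinant has absolute value at least $|\beta_1-\beta_2|$. Then project these forms to the generalized eigenspaces for $\beta_1$ and $\beta_2$. Modulo $(t)^M$, the projectors are polynomials in $G'^*$ that depend only on $M,\beta_1,\beta_2$. Consequently each coefficient of $\tau(t)$, each coefficient of its inverse, and each $b_{i,e}$ is bounded independently of the disc.

The $\alpha_i$ and all possible $\beta_j$ generate a finitely generated group of algebraic numbers. Approximating $\log|\cdot|_\infty$ and clearing denominators, we find a homomorphism $\rho$ from this group to $\ZZ$ such that $\rho_i=\rho(\alpha_i)$ is positive for $i\leq s$ and negative for $i>s$. Put $r_j=\rho(\beta_j)$. Every term of \eqref{eq:resonant} satisfies $e_1r_1+e_2r_2=\rho_i$.

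\smallskip
{\bf Step 2: limits of discs.} Fix a regular ultrafilter on a set of cardinality $2^{\aleph_0}$. All limits below are taken along it. Form the field of bounded families in $\CC_p$, modulo the families that tend to $0$. The families in $W$ give a complete discrete valuation ring $W'$ with uniformizer $p$. Its residue field is an ultrapower of $k$, of cardinality greater than $2^{\aleph_0}$ \cite[\S4.3]{CK}. Put $K_0'=W'[1/p]$.

For $c\in(W'^\times)^d$, define formal arcs over $K_0'$, with parameter $\xi$, by
\begin{align*}
\gamma_c^+&:\quad w=(c_1\xi^{\rho_1},\dots,c_s\xi^{\rho_s},0,\dots,0),\\
\gamma_c^-&:\quad w=(0,\dots,0,c_{s+1}\xi^{|\rho_{s+1}|},\dots,c_d\xi^{|\rho_d|}).
\end{align*}
We will construct a limit of $\ell$-discs that contains both arcs.

Fix $M$ with $\kappa M>\max|\rho_i|$, and let $w^{[M]}$ and $\tau^{[M]}$ be the truncations in degrees $<M$. Represent $c$ by a family of elements of $(W^\times)^d$, and let $\epsilon$ be a family of powers of $p$ that tends to $0$. By density, there is a family of $\ell$-discs whose centers satisfy
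\[
|x|=O(|\epsilon|),\qquad w_i^{[M]}(x)=(c_i+o(1))\,\epsilon^{|\rho_i|}.
\]
We may assume that $(\beta_1,\beta_2)$ is constant along the family. Put $\eta=\tau^{[M]}(-t_0)$. Since $|t_0|=O(|\epsilon|^\kappa)$, equation \eqref{eq:resonant} yields
\begin{equation}\label{eq:corner}
(c_i+o(1))\,\epsilon^{|\rho_i|}=\sum_{\substack{e_1r_1+e_2r_2=\rho_i\\ e_1+e_2<M}}b_{i,e}\,\eta_1^{e_1}\eta_2^{e_2}.
\end{equation}
None of these sums is empty, and the $\rho_i$ take both signs. So we may assume that $r_1>0>r_2$.

Write $\eta_j=\xi_j^{|r_j|}$; then $\xi_j\to0$. For $i\leq s$, the monomials in \eqref{eq:corner} equal $\xi_1^{\rho_i}(\xi_1\xi_2)^{e_2|r_2|}$. Let $b_i$ be the coefficient of $\tau_1^{\rho_i/r_1}$ in \eqref{eq:resonant}, with $b_i=0$ if there is no such term, and put $\omega=\epsilon/\xi_1$. We get
\[
(c_i+o(1))\,\omega^{\rho_i}=b_i+o(1)\qquad(i\leq s).
\]
In particular $\omega$ is bounded.

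Now pass to the limit, coefficient by coefficient. We obtain $\nu_c$ and $G_c$ over $W'$ with $\nu_c\circ G_c=\Phi\circ\nu_c$ and $\nu_c(0)=0$. The inclusion $(t)^\ell\subset(\bar\nu)$ persists, so $\nu_c$ is finite. Since $t_0\to0$, the series $\nu'$ have the same limit $\nu_c$. In the limit coordinates, $\nu_c$ maps the arc $\tau=(\xi^{r_1},0)$ to $\gamma_c^+(\omega\xi)$. The limit of $\omega$ is non-zero because $\nu_c$ is finite. The same argument applies to the other axis and $\gamma_c^-$. Thus the prime ideals
\[
\fp_c=\ker\big(\nu_c^*\colon W'[[z]]\to W'[[t]]\big),\qquad
\widehat\fp_c=\ker\big(\nu_c^*\colon K_0'[[z]]\to K_0'[[t]]\big)
\]
vanish on both $\gamma_c^+$ and $\gamma_c^-$.

\smallskip
{\bf Step 3: too many curves.} The ideal $\fp_c$ is $\Phi$-invariant and $\dim W'[[z]]/\fp_c=3$. The ideal $\widehat\fp_c$ defines an irreducible formal surface, and it is one of the finitely many minimal primes of $\fp_cK_0'[[z]]$. This surface contains $\gamma_c^+$, so it meets $\{w_1=0\}$ in dimension $1$. It therefore contains only finitely many of the branches $\gamma_{c'}^-$.

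Fix $c_1,\dots,c_s$ and vary the other coordinates. Since $d-s\geq2$, we get infinitely many branches $\gamma_c^-$, and hence infinitely many ideals $\fp_c$. Let $\fq\subset W'[[z]]$ be the prime ideal of series that vanish on $\gamma_c^+$. It does not contain $p$, it is strictly contained in $(z)$, and it contains two distinct ideals $\fp_c$ and $\fp_{c'}$. So $\fq$ is a formal curve, and it is a minimal prime of the invariant ideal $\fp_c+\fp_{c'}$. In particular $\fq$ is periodic.

Thus every $\gamma_c^+$ is a branch of a periodic formal curve. A formal curve has finitely many branches at $0$. On the other hand, $s\geq2$, and the function $w_2^{\rho_1}/w_1^{\rho_2}$ takes the constant value $c_2^{\rho_1}/c_1^{\rho_2}$ on $\gamma_c^+$. So there are more than $2^{\aleph_0}$ distinct branches $\gamma_c^+$. This contradicts Lemma~\ref{lem:formal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim3}}

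By equivariant resolution we may assume that $X$ is smooth, and we may replace $\phi$ by an iterate. Let $U\subset X$ be a non-empty Zariski open set. We impose conditions at two primes, in the spirit of Xie's adelic topology \cite{Xie}.

First choose a periodic point, which exists by Lemma~\ref{lem:saddles}, and a large prime $q$. By Lemma~\ref{lem:flow}, after replacing $\phi$ by an iterate, there is a $q$-adic neighborhood $U_q$ of this point in which every orbit closure is irreducible. We may also assume \eqref{eq:roots}. From now on $\phi$ is fixed, and so are $E$, $m_1$ and $p_1$.

By Lemma~\ref{lem:saddles}, there is a saddle $x_0\notin E$ of index $s$ and of period greater than $m_1$. Enlarge $K$ so that both periodic points, and the multipliers of $x_0$, are defined over it. Choose a good prime $p>\max(p_1,q)$ such that $\bar x_0\notin E$ and $\bar x_0$ has the same period as $x_0$. Let $\Phi$ be as in \eqref{eq:Phi}, and let $\ell$ be given by Proposition~\ref{prop:discs}.

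Condition (i) of Section~\ref{sec:local} holds by Lemma~\ref{lem:null}(a), and condition (ii) holds by the choice of $x_0$. By Proposition~\ref{prop:local}, some non-empty open set $U_p\subset(pW)^d$ contains no center of an $\ell$-disc. Shrink it so that $U_p\subset U$. After enlarging $K$ inside $K_0$, we may assume that $U_p$ has a point over the $p$-adic completion of $K$.

We now use Moret-Bailly's theorem \cite{MB}. Given non-empty open subsets of $X(K_v)$ at finitely many places $v$, it provides a point over a finite extension, split at these places, all of whose localizations there lie in the given sets. We obtain $x\in X(\Qbar)$ that lies in $U_q$ for the $q$-adic embedding and in $U_p$ for the $p$-adic one.

The orbit closure of $x$ is irreducible, because $x\in U_q$. It is not a point, because $\bar x_0$ is not fixed. It is not a curve, by Lemma~\ref{lem:null}(a), because $x\notin E$. It is not a surface, by Proposition~\ref{prop:discs} and the choice of $U_p$. So it has dimension at least $3$. \qed

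\section{Proofs of Theorem~\ref{thm:fourfolds} and Corollary~\ref{cor:rank2}}

\begin{lemma}\label{lem:dense3}
Let $X$ and $\phi$ be as in Theorem~\ref{thm:fourfolds}, with $X$ smooth, and let $F$ be the ground field. Then the points of $X(F)$ whose orbit closure has dimension at least $3$ are Zariski dense.
\end{lemma}

\begin{proof}
{\bf Case 1:} $F=\Qbar$ and $\lambda_1=\lambda_3$. By log-concavity and the hypothesis, $\lambda_2>\lambda_1$. So $\phi$ is $2$-hyperbolic, and Theorem~\ref{thm:dim3} applies.

\smallskip
{\bf Case 2:} $F=\Qbar$ and $\lambda_1\neq\lambda_3$. This is the argument of \cite{MX}. Replacing $\phi$ by its inverse if necessary, assume that $\lambda_1>\lambda_3$. By \cite[Theorem 1.2]{MX}, the points $x$ whose arithmetic degree $\lim\max\{1,h_H(\phi^n(x))\}^{1/n}$ exists and exceeds $\lambda_3$ are Zariski dense. The arithmetic degree is at most the first dynamical degree on the orbit closure. By Lemma~\ref{lem:sub}, applied to an iterate, this is at most $\lambda_3$ if the orbit closure has codimension at least $2$.

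\smallskip
{\bf Case 3:} $F$ is arbitrary. Spread $(X,\phi)$ out to a smooth projective family over a smooth affine $\Qbar$-variety $B$ with $\Qbar[B]\subset F$. A closed fiber $X_b$ has the same dynamical degrees, since intersection numbers are constant in the family. Choose an open subset of the total space that meets $X_b$ and has an \'etale $B$-morphism $w$ to $\mathbb A^4_B$.

Let $x_b$ be a point of $X_b$ in this open set whose orbit closure has dimension at least $3$, and put $c=w(x_b)\in\Qbar^4$. The component of $\{w=c\}$ through $x_b$ is \'etale over $B$. Its generic point gives a point $x\in X(F)$ that specializes to $x_b$. Ranks of matrices can only drop under specialization, so the Hilbert function of the orbit of $x$ is at least that of the orbit of $x_b$. Hence the orbit closure of $x$ has dimension at least $3$. By Cases 1 and 2, the values $c$ are Zariski dense, and so are the points $x$.
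\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfolds}]
Pass to an equivariant resolution, and suppose that $\phi$ preserves no rational fibration. Then $\phi$ has only finitely many invariant hypersurfaces, by \cite[Theorem 1.2]{BRS} or \cite{Cantat}. By Lemma~\ref{lem:dense3}, some point outside their union has an orbit closure of dimension at least $3$. This closure is invariant and of pure dimension, so it is all of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank2}]
If $\phi^*$ has finite order on $N^1(X)$, then $\phi$ fixes an ample class, and so lies in an algebraic group that acts on $X$. The conjecture then follows from Rosenlicht's theorem \cite{Ros}, applied to the Zariski closure of the group generated by $\phi$.

Otherwise the Picard number is $2$, and the boundary rays of the nef cone are spanned by eigenvectors $D_\pm$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. By invariance, $D_+^i\cdot D_-^{4-i}=0$ for $i\neq2$. Since $D_++D_-$ is ample, $D_+^2\cdot D_-^2>0$. Hence $\lambda_1=\lambda$ and $\lambda_2=\lambda^2$, and Theorem~\ref{thm:fourfolds} applies.
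\end{proof}

\end{document}
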